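\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Proof of the breakdown of Ising spin-glass order under a magnetic
field on hierarchical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The statics and the single-spin-flip dynamics of the Ising spin glass in a
uniform field $H$ are studied rigorously on hierarchical lattices. We first
prove that, on symmetric two-terminal lattices of any dimension, at every
temperature $T>0$ and every $H\ne0$, replica symmetry is unbroken and the
relaxation time $\tau(T;H)$ is finite and locally bounded. There is thus no
de Almeida--Thouless transition. We next consider Gaussian couplings on the
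Migdal--Kadanoff lattice of dimension $d$. We prove that the stiffness
exponent $\theta$ exists and that, throughout the zero-field spin-glass
phase, the magnetic length and the relaxation time obey
$\xi_H\asymp|H|^{-2/(d-2\theta)}$ and $\ln\tau\asymp\xi_H^{d-1}$, with
matching upper and lower bounds. The cubic lattice is not covered.
\end{abstract}

\maketitle

The two main theories of the Ising spin-glass (SG) phase differ most sharply
on the effect of a magnetic field. In mean-field theory replica symmetry is
broken below the de Almeida--Thouless (AT) line~\cite{AT}. In the droplet
theory any field restores the paramagnet beyond a finite length~\cite{FH}.
J\"onsson, Takayama, Aruga Katori and Ito~\cite{JTAI} extracted a relaxation
time from the ac susceptibility of Fe$_{0.55}$Mn$_{0.45}$TiO$_3$ and found
critical slowing down only in zero field. Their evidence rests on fits over
three decades in time, and later simulations have not produced a
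consensus~\cite{Janus,VMS,AMMR}. For long-range chains in a Gaussian random
field, replica symmetry breaking has recently been proved~\cite{FPR}. For
nearest-neighbor couplings on hierarchical lattices~\cite{BO}, SG order at
$H=0$ was proved by Collet and Eckmann~\cite{CE} in very high dimension and
by Pei~\cite{Pei} in dimensions that include three. The results in a field
known to us for these lattices are numerical or approximate, and they point
both against a SG phase~\cite{MB,DBM} and in favor of one~\cite{SN,AB}.

In the present paper we settle the question on hierarchical lattices. Let
$G$ be a finite connected simple graph with $M$ bonds and two nonadjacent
terminals, each of degree $b\ge2$, which are exchanged by an automorphism of
$G$. A cell of level $0$ is one bond. A cell of level $n+1$ is $G$ with every
bond replaced by a cell of level $n$. The nonterminal sites of this copy of
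$G$ are the top sites of the cell, and are said to have level $n+1$. A cell
of level $n$ has of order $M^n$ interior sites, and $b^n$ bonds at each
terminal. The sample is a cell of very high level, with $N$ sites and
Hamiltonian $-\sum J_{ij}\sigma_i\sigma_j-H\sum\sigma_i$. The $J_{ij}$ are
independent, with a common symmetric law that has a finite exponential moment
and is not concentrated at zero. Gaussian and $\pm J$ couplings are examples.
We write $\beta=1/T$, $h=\beta|H|$, $\av{\cdot}$ for the thermal average,
$\E$ for the disorder average, $\|Y\|_p=(\E|Y|^p)^{1/p}$ and $\|Y\|=\|Y\|_2$.

Fix the terminal spins of a cell of level $n$ at $s,s'$. The logarithm of the
partition function of its interior has the form
\begin{equation}
W(s,s')={\rm const}+K_nss'+a_ns+a_n's',
\end{equation}
which defines the renormalized coupling $K_n$ and fields $a_n,a_n'$. The
value of $K_n$ at $H=0$ is denoted by $K_n^0$. We measure order on the scale
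of the cell by the influence $I_n$ of its terminals. This is the difference
between the largest and smallest of the four values $\av{\sigma_i}_{ss'}$,
averaged over the interior sites $i$ and over the disorder. For the dynamics,
each spin of the sample is updated by the heat-bath rule at unit rate. The
memory of the initial state $\nu$ and the relaxation time are defined by
\begin{equation}
D(t)=\limsup_{N\to\infty}\E\max_\nu\frac1t\int_0^t\!dt'\,\frac1N\sum_i
\bigl|\av{\sigma_i(t')}_\nu-\av{\sigma_i}\bigr|,\qquad
\tau(T;H)=\sup\{t:D(t)>\epsilon\}.
\label{tau}
\end{equation}
The fixed threshold $\epsilon\in(0,1)$ plays the role of the two percent
criterion of Ref.~\cite{JTAI}. The maximum over $\nu$ covers every cooling
protocol. The site-averaged connected autocorrelation function in
equilibrium, being nonincreasing, is also bounded by $D(t)$.

Below, $c$ and $C$ are positive constants that may change from line to line.
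They may depend on $G$, the coupling law, $T$, $\epsilon$ and an arbitrary
upper bound on $h$, but not on $n$ or $h$. The notation $X\asymp Y$ means
$cY\le X\le CY$. Our first result is the following.

(A) {\it For every $G$, every $T>0$ and every $H\neq0$,
\begin{equation}
I_n\le Ch^{-3}e^{-cn},\qquad \ln\tau(T;H)\le Ch^{-\kappa},
\label{A}
\end{equation}
where $\kappa$ depends only on $G$ and the constants are uniform for $T$ in
compact subsets of $(0,\infty)$. Moreover $\|K_n\|\to0$, and the overlap of
two replicas converges in probability to a constant as $N\to\infty$.}

In particular a critical law $\tau\sim|T/T_{\rm g}(H)-1|^{-z\nu}$ with
$T_{\rm g}(H)>0$ is impossible in any nonzero field, however small the
threshold $\epsilon$.

The droplet theory also predicts the length at which order is lost. We prove
this prediction for standard Gaussian couplings on the Migdal--Kadanoff
(diamond) lattice. Here $G$ consists of $b$ parallel branches of two bonds
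each, so that $M=2b=2^d$, and a cell of level $n$ has length $L=2^n$. We say
that $T$ is in the SG phase if $|K^0_n|\to\infty$ in probability. Pei proved
this property for $b\ge4$ at small $T$ and, with computer assistance, for
$b=3$, $T\le4/15$ and for $b=4$, $T\le6/7$~\cite{Pei}. The magnetic length
$\xi_H$ is defined as the largest $L=2^n$ with $I_n>\epsilon$. Our second
result is the following.

(B) {\it There is an exponent $\theta\le(d-1)/2$, depending only on $b$, such
that $\|K_n^0\|\asymp L^\theta$ at every $T$ in the SG phase. For each such
$T$ there is an $\epsilon_0>0$ such that, for $\epsilon<\epsilon_0$, we have
$\tau(T;0)=\infty$, while for all sufficiently small $H\ne0$
\begin{equation}
\xi_H\asymp|H|^{-\delta},\qquad
\ln\tau(T;H)\asymp\xi_H^{\,d-1},\qquad \delta=\frac{2}{d-2\theta}.
\label{B}
\end{equation}}

Both proofs compare the renormalized field with the renormalized coupling, in
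the spirit of Imry and Ma and of Aizenman and Wehr~\cite{IMAW}. It is not
enough to show that the field overtakes the coupling at some scale, since the
flow could then reach a new ordered fixed point~\cite{AB}. We must control
all larger scales as well. Standard probabilistic inequalities are quoted by
name~\cite{books}.

We use two symmetries. First, reversing the bonds of a cell at its first
terminal preserves the law of the disorder and maps $(K,K^0,a,a')$ to
$(-K,-K^0,-a,a')$. The same holds at the other terminal, and $a$ and $a'$ are
exchangeable. Second, a random gauge transformation replaces the uniform
field by $h\eta_i$, with independent fair signs $\eta_i$ that are independent
of the couplings. We work in this gauge unless stated otherwise.

In a cell of level $n+1$, sum over the interiors of the $M$ independent
subcells $e$. A top site $v$ then feels the field
$x_v=h\eta_v+\sum_{e\ni v}a_{e,v}$, where $a_{e,v}$ is the renormalized field
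of $e$ at $v$. Let $y$ and $y'$ be the vectors of the couplings $K_e$ of the
$b$ subcells at the first and at the second terminal. Let $\Phi(sy,s'y')$ be
the logarithm of the partition function of the top spins. Then
\begin{equation}
K_{n+1}=\tfrac14\sum_{s,s'}ss'\,\Phi(sy,s'y'),\qquad
a_{n+1}=\sum_{e\ni s}a_{e,s}+\tilde a,\qquad
\tilde a=\tfrac14\sum_{s,s'}s\,\Phi(sy,s'y').
\label{rec}
\end{equation}
Each partial derivative of $\Phi$ is a magnetization and so lies in $[-1,1]$.
By the first symmetry, the signs of the components of $y$ and $y'$ may be
randomized independently with the other parameters of $\Phi$ held fixed. In
particular $\tilde a$ has mean zero, and $\|\tilde a\|\le b\|K_n\|$.

We begin the proof of (A) by showing that in any field the coupling grows
strictly more slowly than $b^{n/2}$. Put $\mu_n=\E K_n^2$ and
$\Delta_n=\E|K_n^2-\mu_n|$. As a function of the signs of $y$, $K_{n+1}$ is
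odd, and it changes by at most $2|y_e|$ when one sign is reversed. By the
Efron--Stein inequality its mean square over these signs is at most
$S=\sum y_e^2$. The same holds with $S'=\sum y_e'^2$, an independent copy of
$S$. Hence
\begin{equation}
\mu_{n+1}\le\E\min(S,S')=b\mu_n-\tfrac12\E|S-S'|\le b\mu_n-\tfrac12\Delta_n,
\label{loss}
\end{equation}
where the last step is Jensen's inequality conditional on one $y_e$. Next
reverse the $b$ signs one after another. Since $K_{n+1}$ changes sign along
the way, at least one of the $2^b$ sign patterns has
$K_{n+1}^2\le\max y_e^2$. Therefore
\begin{equation}
\Delta_{n+1}\ge2^{-b}\bigl(\mu_{n+1}-\E\max y_e^2\bigr)
\ge2^{-b}(\mu_{n+1}-\mu_n-b\Delta_n).
\label{spread}
\end{equation}
In terms of $\ell_n=b\mu_n-\mu_{n+1}\ge0$, Eqs.~(\ref{loss}) and
(\ref{spread}) give $2^{b+1}\ell_{n+1}+(2b+1)\ell_n\ge(b-1)\mu_n$. It follows
that $b^2\mu_n-\mu_{n+2}=b\ell_n+\ell_{n+1}\ge2^{-b-1}\mu_n$. Thus, for all
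$m,j\ge0$,
\begin{equation}
\|K_{m+j}\|\le C\rho^jb^{j/2}\|K_m\|,\qquad
\rho=(1-2^{-b-1}b^{-2})^{1/4}\in(b^{-1/2},1).
\label{contract}
\end{equation}

The field, in contrast, grows at least as fast as $b^{n/2}$. For $n\ge1$,
\begin{equation}
chb^{n/2}\le\|a_n\|\le\|a_n\|_4\le ChM^{n/2}.
\label{field}
\end{equation}
For the upper bound, note that at fixed couplings $a_n$ is odd in $\eta$ and
changes by at most $2h$ when one $\eta_i$ is reversed. The bounded
differences inequality then applies. For the lower bound we use the uniform
gauge. Consider a bond $J=\omega|J|$ that joins the first terminal to a site
$v$, necessarily of level one. The part of $W$ that is odd in the fair sign
$\omega$ is $s\omega\varphi(h+z)$. Here
$\varphi(z)=\artanh[\tanh(\beta|J|)\tanh z]$, and $z=z(s,s')$ is the cavity
field on $v$ due to its other bonds. Reversing those bonds reverses $z$, so
$\E\varphi(h+z)=\frac12\E[\varphi(z+h)-\varphi(z-h)]$. Now $\varphi'$ is
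continuous and positive when $J\ne0$, and $|z|$ is at most the sum of
$\beta|J_{vj}|$ over fewer than $M$ bonds. Hence $\E\,\omega a_n\ge ch$,
uniformly in $n$. The $b^n$ signs $\omega$ at the terminal are orthonormal,
and Bessel's inequality gives the lower bound.

We now show that such fields pin the spins of high level. For later use we
assume only that, for some $m\ge1$, $A>0$, $\Lambda\ge1$ and all $j\ge0$,
\begin{equation}
\|a_{m+j}\|\ge Ab^{j/2},\qquad
\|a_{m+j}\|_4\le\Lambda AM^{j/2},\qquad
1+\|K_{m+j}\|\le\Lambda A\rho^jb^{j/2}.
\label{hyp}
\end{equation}
By Eqs.~(\ref{contract}) and (\ref{field}), this holds with $m=1$, $A=ch$ and
$\Lambda=C/h$. In deriving its consequences, all constants depend only on
$G$. Choose $\gamma\in(0,1)$ with $(M/b)^{3\gamma}<b^{1-\gamma}$, and put
$n=m+j$, $l=\lfloor\gamma j\rfloor$ and $B=Ab^{j/2}$. Iterating
Eq.~(\ref{rec}) gives $a_n=X+Y$. Here $X$ is a sum of $b^{j-l}$ independent
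copies of $a_{m+l}$, so $\|X\|\ge B$, and $Y$ collects the terms $\tilde a$.
The terms $\tilde a$ of any one level are independent and centered, whence
\begin{equation}
\|Y\|\le\sum_{i=l}^{j-1}b^{(j-i-1)/2}\,b\|K_{m+i}\|\le C\Lambda B\rho^l .
\end{equation}
By the Berry--Esseen theorem, the distribution function of $X$ differs from
that of a Gaussian of the same variance by at most
$C\Lambda^3(M/b)^{3l/2}b^{-(j-l)/2}\le C\Lambda^3e^{-cj}$. With
$g=B\rho^{l/2}$ we obtain, for every real $z$,
\begin{equation}
\Prob(|a_n-z|\le2g)\le\Prob(|X-z|\le3g)+\|Y\|/g\le C\Lambda^3e^{-cj}.
\label{anti}
\end{equation}
For a cell of level $n+1$ define
\begin{equation}
p=\max_v\,\min\Bigl\{1,\exp\Bigl[-2|x_v|+2\sum_{e\ni v}|K_e|\Bigr]\Bigr\}.
\end{equation}
Whatever the values of the terminals and of the other top spins, $\sigma_v$
differs from its pinned value $\sgn x_v$ with thermal probability at most
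$p$. The field $x_v$ is a copy of $a_n$ plus an independent variable, so
Eq.~(\ref{anti}) bounds $\Prob(|x_v|\le2g)$. Also
$\Prob(\sum_{e\ni v}|K_e|>g)+e^{-2g}\le C(1+\|K_n\|)/g\le C\Lambda\rho^{j/2}$.
A union bound gives
\begin{equation}
\E p\le C\Lambda^3e^{-cj}.
\label{pin}
\end{equation}

The static parts of (A) follow from Eq.~(\ref{pin}). Divide a cell of level
$m+j$ into subcells of level $k=m+\lfloor j/2\rfloor$. Each interior site of
level above $k$ is a top site of some cell and is pinned according to
Eq.~(\ref{pin}). Any other interior site $i$ lies inside one of the subcells.
A fraction at most $2(b/M)^{j/2}$ of the subcells touch an outer terminal,
and $M\ge2b$. In each remaining subcell the two terminals take their pinned
values except with probabilities $p_1$ and $p_2$. Thus $\av{\sigma_i}_{ss'}$
is within $2(p_1+p_2)$ of a number that does not depend on $s,s'$. We
conclude that
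\begin{equation}
I_{m+j}\le C\Lambda^3e^{-cj},
\label{infl}
\end{equation}
which contains the first bound of Eq.~(\ref{A}).

To see that the coupling vanishes, put $U=\sum|y_e|$ and $U'=\sum|y'_e|$, and
write
$K_{n+1}=\frac14\int_{-1}^1dw\,\partial_w[\Phi(wy,y')-\Phi(wy,-y')]$. The
pinning bound $p$ holds for all $|w|\le1$, so $|K_{n+1}|\le pU$. Likewise
$|K_{n+1}|\le pU'$. As $U$ and $U'$ are independent, the Cauchy--Schwarz
inequality gives $\mu_{n+1}\le\E p^2UU'\le b^2\mu_n(\E p)^{1/2}$, and hence
$\mu_n\to0$. For the overlap $q$, condition both replicas on the terminals of
all cells of level $n$. These terminals form a fraction at most $CM^{-n}$ of
the sites. The cells become independent, so $q$ concentrates at its
conditional mean as $N\to\infty$. Replacing each conditional magnetization by
$\av{\sigma_i}_{++}$ changes this mean by at most $2I_n$ on average. The
resulting sum over independent cells tends to a constant $q_n$ by the law of
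large numbers. Thus $\limsup_N\E\av{|q-q_n|}\le2I_n+CM^{-n}$. The sequence
$q_n$ is therefore Cauchy, and $q$ converges to its limit.

It remains to turn the bound on $I_n$ into a bound on $\tau$. Inequalities of
this kind are known for graphs of bounded degree~\cite{MS}. Here the degrees
are unbounded and the initial state is arbitrary, so we combine a cutting
argument, related to that of Ref.~\cite{BKMP}, with the entropy production
method~\cite{GPV}. The Dirichlet form of the dynamics is
${\cal E}(f)=\sum_i\av{\Var_if}$, where $\Var_i$ is the variance over
$\sigma_i$ given all other spins. Let $P_e$ be the inverse spectral gap of
the interior of a cell $e$ of level $n$, maximized over fixed terminal
values. Let $w$ be the sum of $\beta|J|$ over the bonds at its top sites.
Deleting these bonds changes the inverse gap by a factor at most
$e^{2w}$~\cite{HS}. What remains is a product of single spins and interiors
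of subcells, and the inverse gap of a product is the largest of those of its
factors. By induction, $\ln P_e\le2\sum_{k=1}^n\max w$, where the $k$th
maximum runs over the $M^{n-k}$ subcells of level $k$. At that level $w$ is a
sum of at most $Cb^k$ independent terms with an exponential moment, so
$\E\max w\le C(b^k+n-k)$. Hence $\E\ln P_e\le Cb^n$, and
$\Prob(\ln P_e>\Gamma b^n)\le C/\Gamma$ for every $\Gamma>0$.

Let $f_t$ be the density of the state at time $t$ with respect to
equilibrium. The relative entropy $\av{f_t\ln f_t}$ decreases at a rate at
least $4{\cal E}(\sqrt{f_t})$. For every $\nu$ its initial value is at most
$N\ln2+2hN+2\beta\sum|J_{ij}|$. Therefore
\begin{equation}
\E\max_\nu\int_0^\infty\!dt\,{\cal E}(\sqrt{f_t})\le CN.
\label{entropy}
\end{equation}
Let $\pi_e$ be the equilibrium average over the interior of $e$ given the
other spins, and let ${\cal E}_e$ be the part of ${\cal E}$ due to that
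interior. For a site $i$ inside $e$ and any density $f$,
\begin{equation}
|\av{f(\sigma_i-\pi_e\sigma_i)}|
\le2\av{|f-(\pi_e\sqrt f)^2|}
\le4\av{(\sqrt f-\pi_e\sqrt f)^2}^{1/2}
\le4[P_e\,{\cal E}_e(\sqrt f)]^{1/2}.
\end{equation}
Both $\av{f\pi_e\sigma_i}$ and $\av{\sigma_i}$ are averages of the four
numbers $\av{\sigma_i}_{ss'}$. We now discard the cells with
$\ln P_e>\Gamma b^n$, average over sites and time, and apply the
Cauchy--Schwarz inequality and Eq.~(\ref{entropy}). This gives
\begin{equation}
D(t)\le I_n+CM^{-n}+C/\Gamma+C\bigl(M^ne^{\Gamma b^n}/t\bigr)^{1/2},
\end{equation}
with $C$ independent of $\Gamma$ and $\epsilon$. Taking $\Gamma$ large, we
find that
\begin{equation}
\ln\tau\le Cb^n\quad\text{whenever}\quad I_n+CM^{-n}\le\epsilon/2.
\label{upper}
\end{equation}
By the first bound of Eq.~(\ref{A}), the condition is met at some
$n\le C+C'\ln(1/h)$, where $C'$ depends only on $G$. Every constant used is
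uniform on compact intervals of positive $T$. This completes the proof of
(A).

Next we turn to (B), starting with the stiffness at $H=0$. On the diamond
lattice $K^0_{n+1}$ is a sum of $b$ independent branch values
$\artanh(\tanh X_1\tanh X_2)$, where $X_1,X_2$ are independent copies of
$K^0_n$. Let $R$ be the zero-temperature version of this map, in which the
branch value is $\hat X=\sgn(X_1X_2)\min(|X_1|,|X_2|)$. The two branch values
have the same sign, and the modulus of the first is smaller by an amount
between $0$ and $\frac12\ln2$. Write $F_X(u)=\Prob(|X|\le u)$. Comparison of
these functions, the peakedness order of Birnbaum~\cite{Birn}, was applied to
this recursion by Pei, who also showed that the recursion preserves
unimodality~\cite{Pei}. All laws in this part are symmetric, and we need
three facts about them.

(i) Convolution preserves unimodality and log-concavity~\cite{DJ}. So does
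$R$, because $\hat X$ has density $2f(u)[1-F_X(|u|)]$ when $X$ has density
$f$. A branch at $T>0$ also preserves unimodality. Indeed, the variables
$-\ln\tanh|X|$ add along a branch, and $X$ is unimodal exactly when their
density $\phi$ makes $\phi(u)\sinh u$ nondecreasing. This property survives,
since
$(\phi*\phi)(u)\sinh u=2\int_0^u dv\,\phi(u-v)\sinh(u-v)\,\phi(v)\cosh v$.

(ii) If $V$ is unimodal, then $\Prob(|x+V|\le u)$ is nonincreasing in $|x|$.
For independent summands it follows that $F_{X+V}\le F_V$, and that
$F_X\le F_Y+\alpha$ implies $F_{X+V}\le F_{Y+V}+\alpha$. Sums of unimodal
variables may therefore be compared term by term, with the errors adding.

(iii) A log-concave $Z$ has density at most $C/\|Z\|$, with $C$
universal~\cite{Hensley}. Together with Chebyshev's inequality and the
concavity of $F_Z$, this gives $F_Z(u)\asymp\min(1,u/\|Z\|)$. Moreover
$1-F_Z$ is log-concave, so $1-F_Z((1+w)u)\le[1-F_Z(u)]^{1+w}$. For
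$0\le w\le1$ this implies
\begin{equation}
F_Z((1+w)u)\ge F_Z(u)+wF_Z(u)[1-F_Z(u)].
\label{stretch}
\end{equation}

The key step is that $R$ reduces the error in such a comparison, at a small
cost in scale. There is an $\alpha_*>0$, depending only on $b$, such that for
unimodal $X$, log-concave $Z$ and $0<\alpha\le\alpha_*$,
\begin{equation}
F_X\le F_Z+\alpha\quad\Longrightarrow\quad
F_{RX}\le F_{RZ/(1+C\alpha^{2/3})}+\alpha/2 .
\label{stable}
\end{equation}
To prove it, put $w=\alpha^{2/3}$ and $F=F_{RZ}$. Then
$(1-F_X)^2\ge(1-F_Z)^2-2\alpha(1-F_Z)\ge(1-w)(1-F_Z)^2-w^2$. This says that
$F_{\hat X}\le F_V+w^2$, where $V$ is $0$ with probability $w$ and is
$\hat Z$ otherwise. Consider a sum of $b$ copies of $V$. If no copy is set to
zero, the sum has the law of $RZ$. All copies are zero with probability
$w^b\le w^2$. The other cases have total probability at most $bw$, and in
them the modulus of the sum has distribution function at most
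$F_{\hat Z}\le\min(1,CF)\le F+CF(1-F)$, by (ii) and (iii). Hence
$F_{RX}\le F+CwF(1-F)+(b+1)w^2$. Since $w^2=\alpha^{4/3}$,
Eq.~(\ref{stretch}) gives Eq.~(\ref{stable}).

We take $\alpha_*\le1/4$ so small that the scale factors arising in repeated
use of Eq.~(\ref{stable}) have product at most $2$. If $X$ and $Z$ are both
log-concave with unit norm, (iii) and Chebyshev's inequality give
$F_X\le F_{cZ}+\alpha_*$, with $c$ independent of the two laws. Hence
$F_{R^nX}\le F_{cR^nZ/2}+\alpha_*$. At $u=2\|R^nX\|$ the left side is at
least $3/4$, so (iii) gives $\|R^nX\|\ge c\|R^nZ\|$. The roles of $X$ and $Z$
can be exchanged. With $Z_n=R^nJ$, we apply this to $J$ and $Z_k/\|Z_k\|$ and
obtain $\|Z_{n+k}\|\asymp\|Z_n\|\,\|Z_k\|$. Fekete's lemma, used in both
directions, now yields $\|Z_n\|\asymp\lambda^n$ for some $\lambda>0$. We set
$\lambda=2^\theta$. Since $\|RZ\|\le\sqrt b\,\|Z\|$, we have
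$\lambda\le\sqrt b$.

At $T>0$, induction with (i) and (ii) gives $F_{K_n^0}\ge F_{\beta Z_n}$.
Hence $\|K_n^0\|\le C\lambda^n$, and $\lambda>1$ if $T$ is in the SG phase.
For such a $T$ and any $\alpha_0>0$, there is an $n_0$ with
$F_{K^0_{n_0}}\le F_{J/\alpha_0}+\alpha_0$. One exact step differs from $R$
by at most $(b/2)\ln2$. Equation~(\ref{stable}) and the density bound in
(iii) therefore give $F_{K^0_{n_0+k}}\le F_{c_kZ_k/\alpha_0}+\alpha_k$, with
$c_0=1$ and
\begin{equation}
c_{k+1}=\frac{c_k}{1+C\alpha_k^{2/3}},\qquad
\alpha_{k+1}=\frac{\alpha_k}{2}+C\alpha_0\lambda^{-k},
\end{equation}
as long as $c_k\ge1/2$ and $\alpha_k\le\alpha_*$. The solution obeys
$\alpha_k\le C\alpha_0e^{-ck}$ with constants independent of $\alpha_0$, so
both conditions persist if $\alpha_0$ is small. We conclude that
\begin{equation}
F_{K_n^0}(u)\le Cu\lambda^{-n}+Ce^{-cn},\qquad
\|K_n^0\|\asymp\lambda^n=L^\theta .
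\label{stiff}
\end{equation}

We now restore the field. Its effect on the coupling is bounded by
\begin{equation}
\|K_n-K_n^0\|\le ChM^{n/2}.
\label{dK}
\end{equation}
To show this, note that a branch with couplings $X_1,X_2$ and middle field
$x$ contributes $\frac14\sum ss'\ln\cosh(x+X_1s+X_2s')$ to $K_{n+1}$. This
differs from its zero-field value by at most $|x|+\max(|Y_1|,|Y_2|)$, where
$Y_1,Y_2$ are independent copies of $Y=K_n-K_n^0$. The differences for the
$b$ branches are independent and centered. We use the norm
$\|Y\|_*=\max(\|Y\|,3^{-1/4}\|Y\|_4)$. Expanding the second and fourth
moments shows that a sum of $b$ independent centered copies has at most
$\sqrt b$ times the norm of one copy. Suppose that $\|Y\|_*=1$, and let $Q$
be the quantile function of $Y^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\E\max(Y_1^2,Y_2^2)=\int_0^1\!dw\,2wQ(w)
\le\E Y^2+\sqrt{\frac{3-(\E Y^2)^2}{3}}\le1+\sqrt{\tfrac23}<1.35^2 .
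\end{equation}
Also $\E\max(Y_1^4,Y_2^4)\le6$, so the maximum has norm at most
$1.35\|Y\|_*$. With Eq.~(\ref{field}) this gives
$\|K_{n+1}-K^0_{n+1}\|_*\le1.35\sqrt b\,\|K_n-K^0_n\|_*+ChM^{n/2}$. Since
$K_0=K^0_0$ and $1.35\sqrt b<\sqrt M$, Eq.~(\ref{dK}) follows.

The ratio of the Zeeman energy to the stiffness at level $n$ is
$r_n=hM^{n/2}\lambda^{-n}$, which grows geometrically. We show that the
zero-field order survives while $r_n$ is small, by adapting the
ancestor-chain argument of Refs.~\cite{CE,Pei}. Given the terminals of a cell
of level $n$, construct a reference configuration from the top down. The
middle site of a branch receives the sign of $X_1^0s+X_2^0s'$, where $s,s'$
are the values already assigned to its ends and $X_1^0,X_2^0$ are the
zero-field couplings of its halves. Suppose that these halves have level $k$.
By Eqs.~(\ref{field}) and (\ref{dK}), the true conditional field
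$x+X_1s+X_2s'$ differs from $X_1^0s+X_2^0s'$, for all $s,s'$, by at most a
variable of norm $Cr_k\lambda^k$. Put $g=\lambda^k(r_k+\lambda^{-k})^{1/2}$.
The conditional probability that the middle spin violates the rule, maximized
over $s,s'$ and averaged over the disorder, is then at most
\begin{equation}
2F_{K_k^0}(2g)+Cr_k\lambda^k/g+e^{-2g}\le C(r_k^{1/2}+e^{-ck}),
\end{equation}
by (ii) and Eq.~(\ref{stiff}). A site of level $k_0+1$ takes its reference
value if the rule is obeyed in each of the nested branches that contain it,
one for each $k$ with $k_0\le k<n$. The total probability of failure is at
most $C(r_n^{1/2}+e^{-ck_0})$. We fix $k_0$ large and $r_*$ small so that
this is at most $1/4$ when $r_n\le r_*$. From now on $m$ is the largest $n$
with $r_n\le r_*$. For small $h$ we have $m>k_0$ and
\begin{equation}
hM^{m/2}\asymp\lambda^m,\qquad 2^m\asymp h^{-\delta}.
\label{m}
\end{equation}
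Let $\zeta_i$ be the reference value for the terminals $(+,+)$. It depends
only on the couplings, and the reference value for $(-,-)$ is $-\zeta_i$. For
sites of level $k_0+1$ we have shown that
\begin{equation}
\E\,\zeta_i\bigl(\av{\sigma_i}_{++}-\av{\sigma_i}_{--}\bigr)\ge1,
\qquad k_0<n\le m.
\label{order}
\end{equation}
At $H=0$ this holds for every $n>k_0$. These sites form a fraction at least
$4\epsilon_0\equiv(M-1)M^{-k_0-1}$ of the interior. Hence
$I_m\ge4\epsilon_0$, and $\xi_H\ge2^m$.

For the matching upper bound we verify Eq.~(\ref{hyp}) at this $m$, with
$\Lambda$ independent of $h$. The derivative of
$a_m+a_m'=\frac12[W(+,+)-W(-,-)]$ with respect to the field on site $i$ is
$\frac12(\av{\sigma_i}_{++}-\av{\sigma_i}_{--})$, and the second derivative
is at most $1$ in modulus. So Eq.~(\ref{order}) gives
$\E\,\eta_i\zeta_i(a_m+a'_m)\ge h/2-Ch^2$. The variables $\eta_i\zeta_i$ are
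orthonormal. Bessel's inequality and Eqs.~(\ref{field}) and (\ref{m})
therefore give $\|a_m\|\asymp\|a_m\|_4\asymp\lambda^m$. Write
$a_m=a^{(1)}+a^{(2)}$, where $a^{(1)}$ comes from the first branch. The two
terms are independent and symmetric. By the Paley--Zygmund inequality, each
exceeds $c\lambda^m$ in modulus with probability at least $c$. Reversing the
bonds of the first branch at the first terminal leaves $a_m'$ unchanged and
changes $|a_m|$ by $2\min(|a^{(1)}|,|a^{(2)}|)$. Using also the
exchangeability of $a_m$ and $a'_m$, we obtain
\begin{equation}
\E(|a_m|-|a_m'|)_+^2\ge\tfrac12\E\min(|a^{(1)}|,|a^{(2)}|)^2
\ge c\lambda^{2m}.
\label{asym}
\end{equation}

This excess of $|a_m|$ over $|a_m'|$ cannot be screened at higher levels.
Consider a cell of level $m+j$ with $j\ge1$, and one of the $b^j$ subcells
$e$ of level $m$ at its first terminal, with parameters $(K_e,a_e,a_e')$.
Then $a_{m+j}=a_e+\Psi$, where $\Psi$ depends on $e$ only through $K_e$ and
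$a_e'$, and $|\partial\Psi/\partial a'_e|\le1$. At $a_e'=0$, $\Psi$ is odd
under reversal of all $\eta_i$ outside the interior of $e$, and so averages
to zero. Hence the mean of $a_{m+j}$ conditional on the disorder in $e$ has
modulus at least $(|a_e|-|a_e'|)_+$. These $b^j$ conditional means are
mutually orthogonal projections of $a_{m+j}$, so Eq.~(\ref{asym}) gives
$\|a_{m+j}\|\ge c\lambda^mb^{j/2}$. This is the first condition of
Eq.~(\ref{hyp}), with $A=c\lambda^m$. The second holds with $\Lambda=C$ by
Eqs.~(\ref{field}) and (\ref{m}). So does the third, by
Eq.~(\ref{contract}), because Eqs.~(\ref{stiff}), (\ref{dK}) and (\ref{m})
give $\|K_m\|\le C\lambda^m$. Equation~(\ref{infl}) now reads
$I_{m+j}\le Ce^{-cj}$. Therefore $\xi_H\le C2^m$ and, by Eq.~(\ref{upper}),
$\ln\tau\le Cb^m$.

Finally we bound $\tau$ from below. Let $n\ge2$, and let $\nu_\pm$ be the
equilibrium state conditioned on all terminals of cells of level $n$ being
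$\pm1$. Such a terminal $v$ has at least $b^n$ neighbors $j$. Each neighbor
has just two bonds, $J_j$ to $v$ and another one $J_j'$, and no two neighbors
are adjacent. Whatever the other spins are, an update of $\sigma_j$ satisfies
the bond $J_j$ with probability at least
$p_j=\frac12[1+\tanh(\beta|J_j|-\beta|J_j'|-h)]$. Generate each update from a
uniform random number, satisfying the bond when the number is below the true
probability. Put $\chi_j(t)=1$ if the latest number for $j$ is below $p_j$,
and $\chi_j(t)=-1$ otherwise. Since $\nu_\pm$ is invariant under these
updates, we may suppose that every $j$ is updated at time zero. The $\chi_j$
are then independent stationary processes, independent of the clock of $v$.
Until $v$ first flips, $\sigma_v\sum J_j\sigma_j\ge\sum|J_j|\chi_j$. Averaged
over the disorder, the terms on the right are independent and identically
distributed, with an exponential moment. Their mean is at least
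\begin{equation}
\tfrac12\E\bigl[(|J|-|J'|)\tanh\beta(|J|-|J'|)\bigr]-h\,\E|J|,
\end{equation}
which exceeds a positive constant for small $h$. The flip rate of $v$ is at
most $\min\{1,\exp(2h-2\beta\sum|J_j|\chi_j)\}$. By Chernoff's bound, the
disorder-averaged probability that $v$ flips before time $t$ is at most
$Cte^{-cb^n}$, regardless of what the other terminals do.

Until one of its terminals flips, a cell of level $n$ evolves as it would
with frozen terminals, and that process is stationary. So
$\av{\sigma_i(t)}_{\nu_\pm}$ differs from $\av{\sigma_i}_{\pm\pm}$ by at most
$Cte^{-cb^n}$ on average. The triangle inequality and Eq.~(\ref{order}) give
\begin{equation}
D(t)\ge2\epsilon_0-Cte^{-cb^n},\qquad \max(k_0,1)<n\le m .
\end{equation}
At $H=0$ we may let $n\to\infty$, which gives $\tau=\infty$. For small
$H\neq0$ we take $n=m$ and find $\ln\tau\ge cb^m$. Since $b^m=(2^m)^{d-1}$,
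this completes the proof of (B).

These results may be compared with earlier work. For $d=3$, the numerical
value $\theta\approx0.26$~\cite{MBD} turns Eq.~(\ref{B}) into
$\delta\approx0.81$, close to the value $0.77$ adopted in the analysis of
Ref.~\cite{JTAI}. Statement (A) establishes, for the exact decimation and in
every dimension, the decay of the couplings seen numerically in
Refs.~\cite{MB,DBM}. For symmetric couplings in a uniform field on the
lattices treated here, it excludes an attractor with nonvanishing couplings
of the kind reported in Ref.~\cite{SN}. Angelini and Biroli found a SG fixed
point in a field above $d\approx8$~\cite{AB}. As they point out, their scheme
moves fields together with bonds and so differs from the exact decimation.
There is thus no contradiction, but (A) shows that the hierarchical lattice
itself has no such phase in a uniform field.

A further comment concerns the relation between length and time. The algebraic
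growth law favored in Ref.~\cite{JTAI} would give $\ln\tau\propto\ln\xi_H$.
On the diamond lattice Eq.~(\ref{B}) rules this out and establishes the
activated law of the droplet theory, $\ln\tau\asymp\xi_H^\psi$, with
$\psi=d-1$. This exponent was obtained earlier for energy barriers on the
same lattice by Drossel and Moore~\cite{DM}. Here it is proved for the
relaxation time of the stochastic dynamics at positive temperature. Our lower
bound relies on sites of high coordination, so the value $\psi=d-1$ should
not be carried over to real materials.

In summary, we have proved that on hierarchical lattices an arbitrarily weak
field leaves neither replica symmetry breaking nor lasting memory of the
initial state. On the Migdal--Kadanoff lattice we have also determined, up to
constant factors, the length and the logarithm of the time at which the SG
order is lost. The time in Eq.~(\ref{tau}) refers to a fixed threshold, and
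we make no claim about the slower tail due to rare regions. The proofs use
the fact that a cell meets the rest of the sample at only two sites. They do
not decide whether an AT line exists on the cubic lattice.

\end{document}
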